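# Regularity and equilibration in diffusion-dominated aggregation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonnegative solutions of
$$u_t=\Delta u^m-\nabla\cdot\big(u\,\nabla K*u\big),\qquad K(x)=\tfrac1\lambda|x|^{-\lambda},\qquad 0<\lambda<N,$$
in $\mathbb R^N$. We prove that bounded distributional solutions are Hölder continuous for all $m\ge1$ and all $\lambda$, even when $\nabla K$ is not locally integrable. Throughout the diffusion-dominated regime $m>1+\frac\lambda N$, this yields a global solution for each integrable initial datum, bounded and Hölder continuous away from $t=0$.

We then turn to the three-dimensional Keller–Segel case $N=3$, $\lambda=1$. For $m\ge\frac32$ we show that every solution with bounded initial datum of finite mass and second moment converges, up to translations, to the steady state of the same mass. No symmetry or smallness is assumed.

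## 1 Introduction

Cells which secrete their own attractant gather in aggregates, while crowding limits the density of these aggregates. A standard description of this competition, descending from the model of Keller and Segel [13], is
$$u_t=\Delta u^m-\nabla\cdot(u\nabla v),\qquad v=K*u,\qquad K(x)=\tfrac1\lambda|x|^{-\lambda},\qquad x\in\mathbb R^N,\ t>0,\tag{1.1}$$
with $0<\lambda<N$. Up to a constant factor, $v$ solves $(-\Delta)^sv=u$ with $s=\frac{N-\lambda}2$. The choice $\lambda=N-2$ therefore gives the parabolic-elliptic Keller–Segel system with porous medium diffusion. (See [6] for a survey.)

Under mass-preserving dilations, diffusion prevails at high concentrations precisely when
$$m>1+\frac\lambda N.\tag{1.2}$$
In this regime one expects solutions to be bounded, to be Hölder continuous, and to approach a single stationary aggregate. Each of these expectations has remained unproved in an important case.

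**Drifts which are not functions.** The Hölder theory for degenerate drift-diffusion equations [3, 11] requires the drift to lie in a suitable Lebesgue space. If $\lambda>N-1$, then $\nabla v$ is a derivative of $u$ of positive order, and for bounded $u$ it is merely a distribution. The results of Zhang [22] on existence, boundedness and Hölder regularity under (1.2) require $s>\frac12$ or $m<2$. For the existence of weak solutions see also [10, 23], and for the regularity of stationary states see [8]. To the best of our knowledge, neither boundedness nor continuity of the evolution was known in the range $s<\frac12$, $m\geq2$.

**Mass which might escape to infinity.** In the Newtonian case the steady state of given mass is unique up to translations [7, 15]. Kim and Yao [14] proved convergence to it for radial solutions. Carrillo, Hittmeir, Volzone and Yao [7] treated general solutions in the plane, where the kernel is logarithmic and the second moment stays bounded. In higher dimensions the kernel decays, so the energy does not prevent a solution from splitting into parts which drift apart. The behavior of nonradial solutions was consequently left open (see [6, 7]). For certain other decaying forces, Shu excluded loss of mass in one dimension and for radial solutions in the plane [19, 20]. We know of no such result for general data in $\mathbb R^3$.

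**Details on the approach.** Our starting point is an idea of Black [3]. The structure conditions of [17] weigh the convective flux against the degenerate diffusivity, which restricts $m$ from above. Black instead separates the two mechanisms. He keeps the diffusion in the form $\Delta w$ with $w=\Phi(u)$ and treats the whole flux as an inhomogeneity. On each cylinder, the oscillation of $w$ is then either bounded by a power of the radius or reduced by diffusion.

We carry this separation over to a situation in which the flux has no pointwise meaning. The interactions at distances below $r$ form a stress tensor of size $O(r^{N-\lambda})$, by a formula going back to Irving and Kirkwood [12]. This inhomogeneity carries two derivatives and cannot be tested against truncations of $w$. We control it through the monotonicity of $-\Delta\Phi$ in $H^{-1}$, due to Brezis [4], and again obtain an error in $w$ bounded by a power of the radius (Sections 3 and 4).

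At large distances the two mechanisms exchange roles, and diffusion becomes the error term. Here an additional tool is needed. We test with the velocity field of Brock's continuous Steiner symmetrization [5], whose use for aggregation equations we learned from [7, 19, 20]. Our modification consists in cutting the level intervals where $u$ is small and then averaging over all directions. This leads to a second alternative: either the attraction across distance $r$ is bounded by a power of $r$, or it overcomes the pressure (Sections 5 and 6).

The regularity result holds for the more general equation
$$u_t=\Delta\Phi(u)-\nabla\cdot\big(u\,(k*u)\big).\tag{1.3}$$
As in [3], we take $\Phi\in C^0([0,\infty))\cap C^2((0,\infty))$ convex, with $\Phi(0)=0$, $\Phi'>0$ on $(0,\infty)$ and $\sigma\Phi''(\sigma)\le C_\Phi\Phi'(\sigma)$ for small $\sigma>0$. The kernel $k:\mathbb R^N\to\mathbb R^N$ is measurable and satisfies
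$$k(-z)=-k(z),\qquad |k(z)|\le\chi|z|^{-\lambda-1}\tag{1.4}$$
for some $\chi>0$ and $\lambda\in(0,N)$. We use the customary symmetrized formulation (cf. [18]).

**Definition 1.1.** A nonnegative $u\in L^\infty_{loc}\big((0,T);L^1(\mathbb R^N)\cap L^\infty(\mathbb R^N)\big)$ is a weak solution of (1.3) in $\mathbb R^N\times(0,T)$ if
$$\int_0^T\!\!\int\big(u\varphi_t+\Phi(u)\Delta\varphi\big)+\frac12\int_0^T\!\!\iint k(x-y)\cdot\big(\nabla\varphi(x,t)-\nabla\varphi(y,t)\big)u(x,t)u(y,t)\,dx\,dy\,dt=0\tag{1.5}$$
for all $\varphi\in C_0^\infty(\mathbb R^N\times(0,T))$.

The last integral converges absolutely because $\lambda<N$. We always work with the representative of $u$ which is weakly continuous in time.

**Main results.** Our first result requires no a priori information on derivatives of $u$.

**Theorem 1.2.** *Let $N\geq1$, let $\Phi$ and $k$ be as above, and let $u$ be a weak solution of (1.3) with*
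$$\|u(\cdot,t)\|_{L^1}\le M\quad\text{and}\quad\|u(\cdot,t)\|_{L^\infty}\le M\qquad\text{for all }t\in(0,T).\tag{1.6}$$
*There is $\alpha=\alpha(N,\lambda,\Phi,M)\in(0,1)$, and for each $\tau>0$ there is $C=C(N,\lambda,\chi,\Phi,M,\tau)$, such that after modification on a null set $w=\Phi(u)$ satisfies*
$$|w(x_0,t_0)-w(x_1,t_1)|\le C\big(|x_0-x_1|+|t_0-t_1|^{1/2}\big)^\alpha$$
*in $\mathbb R^N\times(\tau,T)$. In particular, if $\Phi(\sigma)=\sigma^m$, then $u$ is Hölder continuous with exponent $\frac\alpha m$.*

By scaling, this estimate also provides boundedness in the entire diffusion-dominated regime.

**Theorem 1.3.** *Let $N\ge1$ and $\lambda\in(0,N)$, assume (1.2), and put $\beta=\frac N{N(m-1)+2}$. For each nonnegative $u_0\in L^1(\mathbb R^N)$ of mass $\mu>0$ there is a global weak solution $u$ of (1.1) which has mass $\mu$ at all times, tends to $u_0$ in the sense of distributions as $t\searrow0$, and satisfies*
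$$\|u(\cdot,t)\|_{L^\infty}\le C(N,\lambda,m,\mu)\,(1+t^{-\beta})\qquad\text{for all }t>0.\tag{1.7}$$
*Moreover, $u$ is uniformly Hölder continuous in $\mathbb R^N\times[\tau,\infty)$ for each $\tau>0$.*

In the last result, $u$ is the unique solution from Lemma 2.3 below, and $U_\mu$ is the radial steady state from Lemma 2.4.

**Theorem 1.4.** *Let $N=3$, $\lambda=1$ and $m\ge\frac32$. Let $u_0\in L^1(\mathbb R^3)\cap L^\infty(\mathbb R^3)$ be nonnegative, with mass $\mu>0$ and $\int|x|^2u_0<\infty$. Then there are points $a(t)\in\mathbb R^3$ such that*
$$u(\cdot+a(t),t)\to U_\mu\quad\text{in }L^1(\mathbb R^3)\cap L^\infty(\mathbb R^3)\qquad\text{as }t\to\infty.$$

**Remark 1.5.** Theorems 1.2 and 1.3 settle the questions of boundedness and regularity for all admissible parameters. Theorem 1.4 covers quadratic and all stronger diffusion, but it does not exhaust (1.2): the range $\frac43<m<\frac32$ and the dimensions $N\ge4$ remain open. We also do not prove that $a(t)$ converges in general. If $u_0$ is even, then so is $u(\cdot,t)$ by uniqueness, and one may take $a\equiv0$.

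## 2 Preliminaries and quoted results

We begin with the equation without interaction. The existence part of the following lemma is classical [21]. The estimate is the case $a=0$, $b=0$ of [3, Theorem 1.3], and for power nonlinearities it goes back to [9].

**Lemma 2.1.** *Let $\tilde u_0\in L^1(\mathbb R^N)$ satisfy $0\le\tilde u_0\le M$. Then $\tilde u_t=\Delta\Phi(\tilde u)$ has a solution $\tilde u\in C^0([0,\infty);L^1(\mathbb R^N))$ with $\tilde u(\cdot,0)=\tilde u_0$, $0\le\tilde u\le M$ and $\nabla\Phi(\tilde u)\in L^2(\mathbb R^N\times(0,\infty))$. There are $\alpha_0\in(0,1)$ and $C>0$, depending only on $N$, $\Phi$ and $M$, such that*
$$\operatorname*{osc}_{B_\theta\times(1-\theta^2,1)}\Phi(\tilde u)\le C\theta^{\alpha_0}\qquad\text{for all }\theta\in(0,\tfrac12].$$

For smooth kernels, vanishing viscosity and the maximum principle give the following standard result (see [1, 2]).

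**Lemma 2.2.** *Let $\Phi(\sigma)=\sigma^m$ with $m>1$, let $\varepsilon>0$, and put $k_\varepsilon(z)=-z(|z|^2+\varepsilon^2)^{-1-\lambda/2}$. For each nonnegative datum in $L^1\cap L^\infty$, equation (1.3) with $k=k_\varepsilon$ has a global weak solution. It attains the datum weakly, conserves mass, and is bounded in $\mathbb R^N\times(0,T)$ for each finite $T$.*

The remaining two lemmas concern $N=3$ and $\lambda=1$. We write
$$E(f)=\frac1{m-1}\int f^m-\frac12\iint\frac{f(x)f(y)}{|x-y|},\qquad D(f)=\int_{\{f>0\}}\frac{|\nabla f^m-f\nabla K*f|^2}f.$$
The next statement collects the existence, uniqueness, boundedness and energy dissipation results of [1]. By uniqueness, the energy inequality can be started at any time.

**Lemma 2.3.** *Let $m>\frac43$, and let $u_0\in L^1\cap L^\infty$ be nonnegative. Then (1.1) has a unique global solution with datum $u_0$ in the class of bounded, mass-preserving weak solutions $u\in C^0([0,\infty);L^1)$ with $\nabla u^m\in L^2_{loc}([0,\infty);L^2)$. It belongs to $L^\infty(\mathbb R^3\times(0,\infty))$ and satisfies*
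$$E(u(t_2))+\int_{t_1}^{t_2}D(u(t))\,dt\le E(u(t_1))\qquad\text{for }0\le t_1<t_2.$$

For the existence of minimizers in the next lemma see [16], for uniqueness among radial states [14, 15], and for the symmetry of all steady states [7, Theorem 2.2]. The formula for the energy follows by scaling.

**Lemma 2.4.** *Let $m>\frac43$. For each $\mu>0$ there is a continuous, compactly supported, radially nonincreasing $U_\mu\ge0$ of mass $\mu$ with the following properties.*

*(i) $U_\mu$ minimizes $E$ among nonnegative functions in $L^1\cap L^m$ of mass $\mu$. Moreover, $E(U_\mu)=-c_m\mu^\kappa$ with $c_m>0$ and $\kappa=\frac{5m-6}{3m-4}>1$.*

*(ii) Every nonnegative $U\in L^1\cap L^\infty$ of mass $\mu$ with $U^m\in H^1_{loc}$ and $\nabla U^m=U\nabla K*U$ is a translate of $U_\mu$.*

## 3 Comparison estimates localized in small cylinders

In this section $u$ is as in Theorem 1.2 and $\gamma:=\frac12\min\{1,N-\lambda\}$. Constants depend only on $N,\lambda,\chi,\Phi$ and $M$.

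### 3.1 Splitting the interaction

We first write the convection as an inhomogeneity which is small on cylinders of radius $r$.

**Lemma 3.1.** *For each $r\in(0,1]$ there are a matrix field $S_r$ and a vector field $F_r$ such that*
$$u_t=\Delta\Phi(u)+\nabla^2:S_r-\nabla\cdot F_r\quad\text{in }\mathcal D'(\mathbb R^N\times(0,T)),\qquad |S_r|+r|F_r|\le Cr^\gamma.$$

**Proof:** We suppress $t$ and split the last integral in (1.5) at $|x-y|=r$. Since $k$ is odd, the part $|x-y|\ge r$ equals $\int F_r\cdot\nabla\varphi$, where
$$F_r(x)=u(x)\int_{|z|\ge r}k(z)u(x-z)\,dz.$$
From $\gamma<1$, $\lambda+\gamma<N$ and (1.6) we get
$$|F_r(x)|\le\chi Mr^{\gamma-1}\int|z|^{-\lambda-\gamma}u(x-z)\,dz\le Cr^{\gamma-1}.$$

In the remaining part we put $z=x-y$ and use
$$\nabla\varphi(y+z)-\nabla\varphi(y)=\int_0^1D^2\varphi(y+\sigma z)z\,d\sigma.$$
Taking $y+\sigma z$ as a new variable turns this part into $\int S_r:D^2\varphi$, where
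$$S_r(x)=\frac12\int_{|z|<r}\int_0^1k(z)\otimes z\;u\big(x+(1-\sigma)z\big)\,u(x-\sigma z)\,d\sigma\,dz.$$
By (1.4), $|S_r|\le C\int_{|z|<r}|z|^{-\lambda}dz\le Cr^\gamma$. $\square$

### 3.2 An estimate in a negative norm

Next we compare $u$ with a solution of the pure diffusion equation. The error is measured in the variable $w=\Phi(u)$, so no lower bound for $\Phi'$ is needed.

**Lemma 3.2.** *Let $x_0\in\mathbb R^N$, $r\in(0,1]$ and $r^2<t_0<T$. Put $\hat u(x,t)=u\big(x_0+rx,\,t_0+r^2(t-1)\big)$, and let $\tilde u$ be the solution from Lemma 2.1 with datum $\hat u(\cdot,0)$. Then*
$$\int_0^1\!\!\int_{B_1}|\Phi(\hat u)-\Phi(\tilde u)|^2\le Cr^\gamma.$$

**Proof:** Let $g=\Phi(\hat u)-\Phi(\tilde u)$. By Lemma 3.1,
$$(\hat u-\tilde u)_t=\Delta g+\nabla^2:S-\nabla\cdot F\qquad\text{with }|S|+|F|\le Cr^\gamma.$$
The weight $\zeta(x)=\exp(-\sqrt{1+|x|^2})$ satisfies $|\nabla\zeta|+|D^2\zeta|\le C\zeta$. We set
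$$f=\zeta(\hat u-\tilde u),\qquad\psi=(1-\Delta)^{-1}f.$$
Then $f\in L^2((0,1);L^2)$, $f_t\in L^2((0,1);H^{-2})$ and $f(0)=0$. Hence $\|f\|_{H^{-1}}^2=\|\psi\|_{H^1}^2$ is absolutely continuous, and
$$\frac12\frac d{dt}\|\psi\|_{H^1}^2=\int g\,\Delta(\zeta\psi)+\int S:D^2(\zeta\psi)+\int F\cdot\nabla(\zeta\psi).\tag{3.1}$$

Since $\|\psi\|_{H^2}\le C\|f\|_{L^2}\le CM\|\zeta\|_{L^2}$, the last two integrals are bounded by $Cr^\gamma$. In the first one we insert $\Delta\psi=\psi-f$. Convexity and monotonicity of $\Phi$ give $g^2\le\Phi'(M)\,g\,(\hat u-\tilde u)$. Together with Young's inequality, this yields
$$\begin{aligned}\int g\,\Delta(\zeta\psi)&=-\int\zeta^2g\,(\hat u-\tilde u)+\int g\,\big(\zeta\psi+2\nabla\zeta\cdot\nabla\psi+\psi\Delta\zeta\big)\\&\le-\frac1{2\Phi'(M)}\int\zeta^2g^2+C\|\psi\|_{H^1}^2.\end{aligned}$$
Grönwall's lemma applied to (3.1) now shows that $\int_0^1\!\int\zeta^2g^2\le Cr^\gamma$. $\square$

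## 4 Hölder continuity and uniform bounds. Proofs of Theorems 1.2 and 1.3

For $z_0=(x_0,t_0)$ we write $Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0)$, and $w_\rho(z_0)$ denotes the mean of $w$ over this cylinder. The two preceding estimates combine to give a decay of the mean oscillation.

**Lemma 4.1.** *In the situation of Theorem 1.2 there is $\alpha\in(0,1)$, and for each $\tau>0$ there is $\rho_0>0$, such that*
$$\frac1{|Q_\rho|}\iint_{Q_\rho(z_0)}|w-w_\rho(z_0)|\le C\rho^\alpha\qquad\text{for all }z_0\in\mathbb R^N\times(\tau,T)\text{ and }\rho\le\rho_0.$$

**Proof:** Let $r\le\min\{1,\sqrt\tau\}$ and $\theta\le\frac12$. By Lemmas 2.1 and 3.2 and the Cauchy–Schwarz inequality,
$$\frac1{|Q_{\theta r}|}\iint_{Q_{\theta r}(z_0)}|w-w_{\theta r}(z_0)|\le C\theta^{\alpha_0}+C\big(\theta^{-N-2}r^\gamma\big)^{1/2}.$$
We take $\theta=r^\sigma$ with $\sigma=\frac\gamma{N+2+2\alpha_0}$, which is admissible for small $r$. Both terms on the right are then multiples of $r^{\sigma\alpha_0}$. The claim follows with $\rho=r^{1+\sigma}$ and $\alpha=\frac{\sigma\alpha_0}{1+\sigma}$. $\square$

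**Proof of Theorem 1.2:** We use Campanato's argument. By Lemma 4.1, $|w_{\rho'}(z_0)-w_\rho(z_0)|\le C\rho^\alpha$ whenever $\frac\rho2\le\rho'\le\rho\le\rho_0$. Hence $\bar w(z_0)=\lim_{\rho\to0}w_\rho(z_0)$ exists at every point, and $|\bar w(z_0)-w_\rho(z_0)|\le C\rho^\alpha$. By Lebesgue's differentiation theorem, $\bar w=w$ almost everywhere.

Suppose that $\tau<t_1\le t_0$ and $\rho:=|x_0-x_1|+|t_0-t_1|^{1/2}\le\frac{\rho_0}2$. Then $Q_\rho(z_1)\subset Q_{2\rho}(z_0)$, so $|w_\rho(z_1)-w_{2\rho}(z_0)|\le C\rho^\alpha$. This gives $|\bar w(z_1)-\bar w(z_0)|\le C\rho^\alpha$. For larger $\rho$ we use $0\le w\le\Phi(M)$. $\square$

After rescaling, a high peak would violate this estimate unless it carried a large mass. This yields the following a priori bound.

**Lemma 4.2.** *Assume (1.2), let $\Phi(\sigma)=\sigma^m$, and let $k$ satisfy (1.4) with $\chi=1$. Let $u$ be a global weak solution of (1.3) which has mass at most $\mu$ and is bounded in $\mathbb R^N\times(0,T)$ for each finite $T$. Then (1.7) holds.*

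**Proof:** By Theorem 1.2, all solutions with $\chi=1$ and $M=1$ which exist beyond $t=1$ share a modulus of continuity at $t=1$. Hence there is $\delta=\delta(N,\lambda,m)\in(0,1)$ such that each such solution $\hat u$ of mass at most $\delta$ satisfies
$$\hat u(\cdot,1)\le2^{-\beta-2}.\tag{4.1}$$

Fix $T<\infty$ and put
$$\Lambda=\sup_{0<t<T}\frac{\|u(t)\|_{L^\infty}}{1+t^{-\beta}}<\infty.$$
We may assume $\Lambda>0$ and pick $t_0\in(0,T)$ with $\|u(t_0)\|_{L^\infty}>\frac\Lambda2(1+t_0^{-\beta})$. Let
$$H=2^\beta\Lambda(1+t_0^{-\beta}),\qquad L=\Big(\frac\mu{\delta H}\Big)^{1/N},\qquad\vartheta=L^2H^{1-m}=\Big(\frac\mu\delta\Big)^{2/N}H^{-1/\beta}.$$
Then $u\le H$ for $t\in(\frac{t_0}2,T)$.

The function $\hat u(x,t)=H^{-1}u\big(Lx,\,t_0+\vartheta(t-1)\big)$ has mass at most $\delta$. It solves (1.3) with the kernel $H^{2-m}L^{N+1}k(L\,\cdot)$, which satisfies (1.4) with the constant
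$$\hat\chi=H^{2-m}L^{N-\lambda}=\Big(\frac\mu\delta\Big)^{1-\lambda/N}H^{1+\lambda/N-m}.$$
We have $H\ge\Lambda$ and $H\ge\Lambda t_0^{-\beta}$. By (1.2) there is thus $\Lambda_0=\Lambda_0(N,\lambda,m,\mu)$ such that $\Lambda\ge\Lambda_0$ implies $\hat\chi\le1$ and $\vartheta\le\frac{t_0}2$. In that case (4.1) gives $\|u(t_0)\|_{L^\infty}\le\frac\Lambda4(1+t_0^{-\beta})$, contrary to the choice of $t_0$. Therefore $\Lambda<\Lambda_0$ for every $T$. $\square$

**Proof of Theorem 1.3:** Let $u_\varepsilon$ be the solution from Lemma 2.2 with datum $u_{0\varepsilon}=\min\{u_0,\frac1\varepsilon\}$. The kernels $k_\varepsilon$ satisfy (1.4) with $\chi=1$. By Lemma 4.2 and Theorem 1.2, the $u_\varepsilon$ obey (1.7) and are Hölder continuous for $t\ge\tau$, uniformly in $\varepsilon$. A subsequence therefore converges locally uniformly in $\mathbb R^N\times(0,\infty)$ to a function $u$ with the same properties.

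We have $\int|x-y|^{-\lambda}u_\varepsilon(y)\,dy\le C\|u_\varepsilon\|_{L^\infty}^{\lambda/N}$, and moreover $\frac\lambda N<m-1$ and $\beta(m-1)<1$. Thus (1.5) and (1.7) imply, for $\varphi\in C_0^\infty(\mathbb R^N)$,
$$\begin{aligned}\Big|\int\big(u_\varepsilon(t)-u_{0\varepsilon}\big)\varphi\Big|&\le C\|D^2\varphi\|_{L^\infty}\int_0^t\big(1+\|u_\varepsilon\|_{L^\infty}^{m-1}\big)\\&\le C\|D^2\varphi\|_{L^\infty}\big(t+t^{1-\beta(m-1)}\big).\end{aligned}$$
This shows that $u$ attains $u_0$. Applied to cutoff functions of large balls, it also shows that the mass of $u_\varepsilon(t)$ outside such a ball is small, uniformly in $\varepsilon$ and locally uniformly in $t$. Consequently $u_\varepsilon(t)\to u(t)$ in $L^1$, and $u(t)$ has mass $\mu$.

Finally,
$$|k_\varepsilon(x-y)\cdot(\nabla\varphi(x)-\nabla\varphi(y))|\le C|x-y|^{-\lambda},$$
and for $t\ge\tau$,
$$\iint|x-y|^{-\lambda}\,|u_\varepsilon(x)u_\varepsilon(y)-u(x)u(y)|\le C(\tau)\|u_\varepsilon-u\|_{L^1}.$$
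Dominated convergence allows us to pass to the limit in (1.5). $\square$

## 5 Tracking the attraction across nested scales

From now on $N=3$, $\lambda=1$ and $m\ge\frac32$. In this section time is frozen. We consider a continuous function $u:\mathbb R^3\to[0,M]$ such that
$$\int u=\mu,\qquad Y:=\int|x|^2u<\infty,\qquad u^m\in H^1_{loc}(\mathbb R^3),\qquad D:=D(u)<\infty.\tag{5.1}$$
Note that $v=K*u$ has a bounded gradient. We introduce the virial
$$V=3\int u^m-\frac12\iint\frac{u(x)u(x')}{|x-x'|}.$$
For $r>0$, we measure the attraction and the mass of the pairs at distance at least $r$ by
$$J(r)=\iint_{|x-x'|\ge r}\frac{u(x)u(x')}{|x-x'|},\qquad\Theta(r)=\iint_{|x-x'|\ge r}u(x)u(x').$$

### 5.1 An estimate along level intervals

In an aggregate at rest, pressure and short-range attraction cancel in $V$. The following lemma quantifies this cancellation without any information on the shape of $u$.

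**Lemma 5.1.** *There is $\Gamma=\Gamma(m,\mu,M)>0$ such that every $u$ as in (5.1) satisfies*
$$V\le\Gamma r\sqrt D+\frac\Gamma r\sqrt{J(r)}-\frac14J(36r)\qquad\text{for all }r>0.$$

**Proof:** Put $\ell=2r$ and $P(h)=\frac m{m-1}h^{m-1}$. On $\{u>0\}$ let $W=\nabla v-\nabla P(u)$, so that $D=\int u|W|^2$. We integrate over the subgraph
$$G=\{(x,h):0<h<u(x)\}.$$
Since $\int_G|W|=\int u|W|\le\sqrt{\mu D}$ and $\nabla v$ is bounded, $\nabla P(u)$ is integrable over $G$. We fix a unit vector $e$ and write $x=y+se$ with $y\perp e$.

*Step 1: The test function.* For $i\in\mathbb Z$, let $s_i(y)$ be the smallest point at which $s\mapsto u(y+se)$ attains its minimum over $[2i\ell,(2i+1)\ell]$. We call the $s_i(y)$ cut points. Consecutive cut points are at most $3\ell$ apart.

For $h>0$, we call the components of
$$\{s:u(y+se)>h\}\setminus\{s_i(y):i\in\mathbb Z\}$$
the *pieces* belonging to $(y,h)$. They are open intervals of length at most $3\ell$. For almost every $(x,h)\in G$, the coordinate $s$ lies in exactly one piece. We denote the midpoint of this piece by $\xi(x,h)$ and put $\eta=s-\xi$. These functions are measurable and $|\eta|\le\frac32\ell$. Therefore
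$$-\int_G\eta\,\partial_eP(u)+\int_G\eta\,\partial_ev=\int_G\eta\,W\cdot e\le\frac32\ell\sqrt{\mu D}.\tag{5.2}$$

*Step 2: The pressure.* For almost every $y$, the function $P(u)$ is absolutely continuous on the closure of each piece $I=(s_-,s_+)$. Integration by parts gives
$$-\int_I\eta\,\partial_s P(u)\,ds=\int_I\big(P(u)-P(h)\big)ds-\frac{|I|}2\sum_\pm\big(P(u(y+s_\pm e))-P(h)\big).$$
An endpoint contributes to the last sum only if it is a cut point at which $u>h$. Such a point is an endpoint of exactly two pieces. We sum over all pieces, integrate in $h$ and $y$, and use the identity $\int_0^\sigma(P(\sigma)-P(h))\,dh=\sigma^m$. This yields
$$-\int_G\eta\,\partial_eP(u)\ge\int u^m-3\ell\int_{e^\perp}\sum_iu\big(y+s_i(y)e\big)^m\,dy.$$

If $s\in[2i\ell,2i\ell+\frac\ell4]$ and $\sigma\in[\frac\ell2,\frac{3\ell}4]$, then $s$ and $s+\sigma$ both lie in $[2i\ell,(2i+1)\ell]$. By the choice of $s_i$, the values of $u$ at these two points are at least $u(y+s_i(y)e)$. Averaging over $s$ and $\sigma$, we find
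$$-\int_G\eta\,\partial_eP(u)\ge\int u^m-\frac{48}\ell\int_{\ell/2}^\ell\int_{\mathbb R^3}\min\{u(x),u(x+\sigma e)\}^m\,dx\,d\sigma.\tag{5.3}$$

*Step 3: The attraction.* We have
$$\partial_ev(x)=-\int_G\frac{s-s'}{|x-x'|^3}\,dx'\,dh'.$$
Since $|\xi|\le|x|+\frac32\ell$ and $Y<\infty$, the following integrals converge absolutely. Symmetrization gives
$$\int_G\eta\,\partial_ev=\int u\,(x\cdot e)\,\partial_ev+\frac12\int_G\int_G(\xi-\xi')\frac{s-s'}{|x-x'|^3}.$$

We claim that each pair of pieces $I,I'$, lying on lines $y\ne y'$, contributes a nonnegative amount to the double integral. Let $d=\xi-\xi'$ be the difference of their midpoints, and assume without loss of generality that $d\ge0$. Put $q(\sigma)=\sigma(\sigma^2+|y-y'|^2)^{-3/2}$. Let $\omega$ be the convolution of the indicator functions of $I-\xi$ and $I'-\xi'$. Then $\omega$ is even and nonincreasing on $[0,\infty)$, while $q$ is odd and positive on $(0,\infty)$. Hence
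$$\int_I\int_{I'}q(s-s')\,ds'\,ds=\int_0^\infty q(\sigma)\big(\omega(\sigma-d)-\omega(\sigma+d)\big)\,d\sigma\ge0,$$
which proves the claim.

We may thus discard all pairs of pieces with $|\xi-\xi'|<6\ell$. For the other pairs, the bound $|(s-s')-(\xi-\xi')|\le3\ell$ implies the pointwise inequality
$$(\xi-\xi')(s-s')\ge\tfrac23(s-s')^2.$$
Since $|s-s'|\ge9\ell$ entails $|\xi-\xi'|\ge6\ell$, we obtain
$$\int_G\eta\,\partial_ev\ge\int u\,(x\cdot e)\,\partial_ev+\frac13\iint_{|(x-x')\cdot e|\ge9\ell}\frac{((x-x')\cdot e)^2}{|x-x'|^3}\,u(x)u(x').\tag{5.4}$$

*Step 4: Averaging over directions.* We insert (5.3) and (5.4) into (5.2) and take the mean over $e\in S^2$. The terms behave as follows.

- The mean of $\int u\,(x\cdot e)\,\partial_ev$ is $\frac13\int u\,x\cdot\nabla v=-\frac16\iint\frac{u(x)u(x')}{|x-x'|}$. Together with $\int u^m$, this gives $\frac V3$.
- If $|z|\ge18\ell$, the mean of $(z\cdot e)^2\mathbf 1_{\{|z\cdot e|\ge9\ell\}}$ is at least $|z|^2\int_{1/2}^1\sigma^2d\sigma=\frac7{24}|z|^2$.
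- For $f\ge0$, the mean of $\int_{\ell/2}^\ell f(\sigma e)\,d\sigma$ is at most $\frac1{\pi\ell^2}\int_{\ell/2\le|z|\le\ell}f(z)\,dz$.

Writing $\mathcal A=\{(x,x'):\frac\ell2\le|x-x'|\le\ell\}$, we arrive at
$$\frac V3\le\frac32\ell\sqrt{\mu D}+\frac{16}{\ell^3}\iint_{\mathcal A}\min\{u(x),u(x')\}^m-\frac7{72}J(18\ell).$$

Because $m\ge\frac32$, we have $\min\{u(x),u(x')\}^m\le M^{m-3/2}\,u(x)\sqrt{u(x')}$. By the Cauchy–Schwarz inequality,
$$\iint_{\mathcal A}u(x)\sqrt{u(x')}\le\big(\mu|B_\ell|\big)^{1/2}\Big(\iint_{\mathcal A}u(x)u(x')\Big)^{1/2}\le C\ell^2\sqrt{J(\ell/2)}.$$
The lemma follows, since $\ell=2r$ and $\frac7{24}\ge\frac14$. $\square$

### 5.2 The alternative

We now choose the radius in Lemma 5.1. As long as $J(r)$ stays below a multiple of $r^{-2}$, little mass is found at distance $r$. At the first scale where this bound fails, the attraction absorbs the pressure term.

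**Lemma 5.2.** *For each $\delta>0$ there are $\rho>0$ and $C>0$, depending only on $\delta$, $m$, $\mu$ and $M$, such that every $u$ as in (5.1) satisfies*
$$\Theta(\rho)\le\delta\qquad\text{or}\qquad V\le C\,YD.$$

**Proof:** Let $r_j=36^j$, $J_j=J(r_j)$ and $\Theta_j=\Theta(r_j)$ for $j\ge0$. We fix
$$A=\max\big\{\mu^2,\ (8\cdot36^2\,\Gamma)^2\big\}.$$
Next we choose $j_0$ with $36A\sum_{i\ge j_0}r_i^{-1}\le\frac\delta2$ and set $\rho=r_{j_0}$. Consider the inequality
$$J_i\le Ar_i^{-2}.\tag{5.5}$$
It holds for $i=0$. Whenever it holds, we have
$$\Theta_i-\Theta_{i+1}\le r_{i+1}J_i\le36A\,r_i^{-1}.\tag{5.6}$$

Assume that $\Theta_{j_0}>\delta$. If (5.5) held for all $i$, then summing (5.6) would give $\Theta_{j_0}\le\frac\delta2$. Hence there is $j\ge0$ such that (5.5) holds for all $i\le j$ and fails for $i=j+1$. Moreover,
$$\Theta_{j+1}\ge\frac\delta2.\tag{5.7}$$
This follows from monotonicity if $j<j_0$, and otherwise by summing (5.6) over $j_0\le i\le j$.

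By the choice of $A$ and $j$,
$$\frac\Gamma{r_j}\sqrt{J_j}\le\Gamma\sqrt A\,r_j^{-2}\le\frac A8\,r_{j+1}^{-2}\le\frac18J_{j+1}.$$
We apply Lemma 5.1 with $r=r_j$, followed by Young's inequality and the bound $r_j^2\le A/J_j\le A/J_{j+1}$. This gives
$$V\le\Gamma r_j\sqrt D-\frac18J_{j+1}\le\frac{2\Gamma^2r_j^2D}{J_{j+1}}\le\frac{2\Gamma^2A\,D}{J_{j+1}^2}.$$
Finally, Hölder's inequality shows that
$$\Theta_{j+1}^3\le J_{j+1}^2\iint|x-x'|^2u(x)u(x')\le2\mu YJ_{j+1}^2.$$
In view of (5.7), we conclude that $V\le32\,\Gamma^2A\mu\,\delta^{-3}\,YD$. $\square$

## 6 Large time behavior. Proof of Theorem 1.4

Let $u$ be the solution from Lemma 2.3, and fix $M$ such that (1.6) holds for all times. We write $Y(t)$, $V(t)$, $D(t)$ and $\Theta(r,t)$ for the quantities of Section 5 evaluated at $u(\cdot,t)$.

The energy is bounded from below, so
$$\int_0^\infty D(t)\,dt<\infty.\tag{6.1}$$
We test (1.5) with $|x|^2\zeta(x/R)$, where $\zeta$ is a radially nonincreasing cutoff function. The second derivatives of these test functions are bounded uniformly in $R$. Letting $R\to\infty$, we see that $Y$ is finite and locally absolutely continuous, with
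$$Y'=2V.\tag{6.2}$$
By Theorem 1.2, $u$ is continuous for $t>0$ and uniformly Hölder continuous for $t\ge1$. In particular, (5.1) holds for almost every $t$.

We first show that nearly all the mass is found in a ball of fixed radius at arbitrarily late times.

**Lemma 6.1.** *For each $\delta>0$ there are $R>0$, times $t_n\to\infty$ and points $x_n\in\mathbb R^3$ such that*
$$\int_{|x-x_n|\ge R}u(x,t_n)\,dx\le\frac\delta\mu\qquad\text{for all }n.$$

**Proof:** Take $\rho$ from Lemma 5.2. Suppose first that $\Theta(\rho,t_n)\le\delta$ along some sequence $t_n\to\infty$. Since
$$\Theta(\rho,t)=\int u(x',t)\int_{|x-x'|\ge\rho}u(x,t)\,dx\,dx',$$
suitable points $x_n$ exist with $R=\rho$.

Otherwise, Lemma 5.2 and (6.2) give $Y'\le2C\,YD$ for almost all large $t$. By (6.1) and Grönwall's lemma, $Y$ is then bounded. The claim follows from Chebyshev's inequality with $x_n=0$. $\square$

Next we identify the possible limit profiles.

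**Lemma 6.2.** *Let $t_n\to\infty$ and $x_n\in\mathbb R^3$. A subsequence of $u(\cdot+x_n,t_n)$ converges locally uniformly, either to zero or to a translate of $U_{\mu'}$ for some $\mu'\in(0,\mu]$.*

**Proof:** By Theorem 1.2, a subsequence of $u_n=u(\cdot+x_n,\cdot+t_n)$ converges locally uniformly in $\mathbb R^3\times[0,1]$ to some $U$, whose mass is at most $\mu$. The mass at distance greater than $R$ contributes at most $\mu R^{-2}$ to $|\nabla K*u_n|$. Hence $\nabla K*u_n\to\nabla K*U$ locally uniformly.

The fluxes $j_n=u_n\nabla K*u_n-\nabla u_n^m$ satisfy $\partial_tu_n=-\nabla\cdot j_n$. By (6.1),
$$\int_0^1\!\!\int|j_n|^2\le M\int_{t_n}^{t_n+1}D\to0.$$
Thus $U$ is independent of time and $\nabla U^m=U\nabla K*U$ in the sense of distributions. The right-hand side is bounded, so $U^m\in H^1_{loc}$. If $U\not\equiv0$, Lemma 2.4 (ii) applies. $\square$

Together, these two lemmas determine the limit of the energy.

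**Lemma 6.3.** *We have $E(u(t))\to-c_m\mu^\kappa$ as $t\to\infty$.*

**Proof:** By Lemmas 2.3 and 2.4, the limit $E_\infty$ exists and $E_\infty\ge-c_m\mu^\kappa$. Let $\delta\in(0,\mu^2)$, and take $t_n$ and $x_n$ from Lemma 6.1.

By Lemma 6.2, a subsequence of $f_n=u(\cdot+x_n,t_n)$ converges locally uniformly to a translate $U$ of $U_{\mu'}$, where $\mu'\ge\mu-\frac\delta\mu$. Fatou's lemma also gives
$$\limsup_{n\to\infty}\|f_n-U\|_{L^1}\le\frac{2\delta}\mu.$$
On bounded subsets of $L^1\cap L^\infty$, the energy is Lipschitz continuous with respect to the $L^1$ norm. Hence
$$E_\infty\le-c_m\Big(\mu-\frac\delta\mu\Big)^\kappa+C\delta$$
with $C$ independent of $\delta$. Letting $\delta\searrow0$ completes the proof. $\square$

The last step is the usual strict subadditivity argument of [16].

**Proof of Theorem 1.4:** Let $t_n\to\infty$ be arbitrary. Since $-E(u)\le\frac\mu2\|K*u\|_{L^\infty}\le C\|u\|_{L^\infty}^{1/3}$, Lemma 6.3 provides points $x_n$ with $\liminf_{n\to\infty} u(x_n,t_n)>0$. By Lemma 6.2, a subsequence of $f_n=u(\cdot+x_n,t_n)$ converges locally uniformly to a translate $U$ of $U_{\mu'}$ with $0<\mu'\le\mu$.

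Let $B$ be a ball containing the support of $U$, and put $g_n=f_n\mathbf 1_{\mathbb R^3\setminus B}$. Then $g_n\to0$ locally uniformly and $\int g_n\to\mu-\mu'$. In particular, $K*g_n\to0$ uniformly on $B$. Lemma 2.4 (i) therefore gives
$$E(f_n)=E(f_n\mathbf 1_B)+E(g_n)-\int_Bf_n\,K*g_n\ge-c_m\big((\mu')^\kappa+(\mu-\mu')^\kappa\big)+o(1).$$
By Lemma 6.3, it follows that $\mu^\kappa\le(\mu')^\kappa+(\mu-\mu')^\kappa$. Since $\kappa>1$ and $\mu'>0$, this forces $\mu'=\mu$, and hence $f_n\to U$ in $L^1$.

As the sequence $(t_n)$ was arbitrary, we have shown that
$$\inf_{a\in\mathbb R^3}\|u(\cdot+a,t)-U_\mu\|_{L^1}\to0\qquad\text{as }t\to\infty.$$
Choosing $a(t)$ so that this infimum is attained up to an error $\frac1t$ gives the asserted convergence in $L^1$. By Theorem 1.2, the functions $u(\cdot+a(t),t)-U_\mu$ with $t\ge1$ are uniformly equicontinuous, so the convergence also holds in $L^\infty$. $\square$
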